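\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\DL}{\mathrm{DL}}
\newcommand{\UL}{\mathrm{UL}}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\tr}{\operatorname{tr}}

\title{Capacity Scaling of Cellular and Ad Hoc Networks Without Channel Knowledge: Impact of Coherence Length, Bandwidth and Number of Antennas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scaling laws for large wireless networks usually assume that the channel is known at no cost, although wide bands and large arrays make it expensive to learn. This paper removes that assumption. For Rayleigh block fading with coherence length $L$ and any path loss exponent $\alpha>2$, it determines the capacity exponents of the cellular downlink and of ad hoc networks, for every polynomial scaling of bandwidth, area, base station density, number of antennas and $L$ in the standard model. The uplink exponent is determined when $\alpha\ge4$ or $L$ grows no faster than the base station array. For traffic among users, no protocol beats nearest-neighbor multi-hop by more than $\sqrt L$ times a polylogarithm, whatever the traffic pattern and the bandwidth, and the factor $\sqrt L$ is attained. The converses allow feedback, reciprocity, full duplex, arbitrarily peaky signals and base station cooperation. They rest on a new inequality for interactive communication between two arrays, valid at both high and low SNR.
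\end{abstract}

\section{Introduction}

Future networks are expected to gain capacity from more spectrum, more antennas and more base stations (BSs). G\'omez-Cuba, Erkip, Rangan and Gonz\'alez-Casta\~no \cite{source} asked how much these resources are worth, and which architecture extracts their value. For known channels they described a critical bandwidth and argued that multi-hop is optimal. They left open what happens without channel state information (CSI), and what BS cooperation could add.

The lack of CSI bears directly on their question. Every added antenna or subcarrier brings new coefficients to be learned, while the power available for learning stays fixed. Two questions follow: What is the capacity of a large network that has to learn its own channel? And how much can physical-layer cooperation then gain over multi-hop?

We study these questions for a channel that is redrawn every $L$ symbols, with no restriction on the protocol. The findings are as follows.

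\begin{itemize}
\item \emph{Array gain is limited by the energy spent on learning:}
Let arrays of $a$ and $b$ antennas interact with normalized powers $p$ and $p'$. Up to a logarithm, the rate from the first to the second is at most $\sqrt{Lp(bp+ap')}$ (Theorem~\ref{th:link}). The bound extends to every cut of a network (Theorem~\ref{th:cut}).

\item \emph{All cooperation together is worth at most $\sqrt L$:}
Multi-hop achieves the whole unicast capacity region of the users within $\sqrt L$ times a polylogarithm, at every bandwidth (Theorem~\ref{th:mh}). For bounded $L$, hierarchical cooperation, interference alignment and network coding cannot improve any exponent.

\item \emph{Cellular capacity is a balance of two rates:}
A BS should serve a group of its $N$ nearest users, who relay for the rest of the cell. The direct rate falls with $N$, the relaying rate grows with $N$, and capacity is their common value at the crossing (Theorem~\ref{th:cap}). Wherever this formula is proved, BS cooperation does not improve it.

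\item \emph{The critical bandwidth moves:}
With short coherence, an array trades multiplexing for bandwidth. Capacity then keeps growing beyond the threshold in \cite{source} (Corollary~\ref{cor:wide}).
\end{itemize}

One case is not settled. For the uplink with $\alpha<4$ and $L$ growing faster than the number $\ell$ of BS antennas, our bounds may differ by a factor $\sqrt{L/\ell}$.

\subsection{Relation to Prior Work}

Gupta and Kumar \cite{GK} found that multi-hop gives $n$ nodes a total throughput of about $\sqrt n$. Xie and Kumar \cite{XK} proved this optimal under strong attenuation. \"Ozg\"ur, L\'ev\^eque and Tse \cite{OLT} reached $n^{1-\epsilon}$ by hierarchical cooperation. With Johari \cite{OJTL} they found the exponent at every SNR, and Niesen, Gupta and Shah \cite{NGS} treated general balanced traffic. These works assume CSI. Our ad hoc formula reduces to that of \cite{OJTL} when $L\ge n$. Other limits on cooperation come from electromagnetics \cite{FMM} and from finite network size \cite{HC}. Lozano, Heath and Andrews \cite{LHA} identified finite coherence as a limit on cellular cooperation; their noncoherent bounds concern restricted input distributions.

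For a single link, \cite{MH,ZT} showed that $L$ limits multiplexing. Ngo, Larsson and Marzetta \cite{NLM} obtained a square-root array gain for pilot-based receivers. The closest converses to ours are \cite{GCetal,GC}. They give the rate $\min(W,\sqrt{bL},b)$ for bandwidth $W$, one transmit antenna, $b$ receive antennas and no feedback. Chen \cite{Chen} bounded the beamforming gain of a single-receiver link with feedback. A network cut requires more than these results provide: both sides have many antennas, both adapt within a fading block, and the path losses are unequal.

Our converse uses the duality bound \cite{LM}, and well-separated pairs with low-rank expansions \cite{GR,CK}. Its new ingredients are the treatment of interaction in Theorem~\ref{th:link} and the reduction of a cut to i.i.d.\ links in Theorem~\ref{th:cut}. Our protocols combine known ideas: matched filtering from pilots \cite{Mar,NLM}, hierarchical cooperation \cite{OLT}, and multi-hop between clusters \cite{OJTL}.

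\subsection{Paper Organization}

Section~\ref{sec:model} gives the models and Section~\ref{sec:ub} proves the upper bounds. Section~\ref{sec:prot} describes the protocols. Section~\ref{sec:cap} states their rates and the capacity theorems, with proofs in the appendices. Sections~\ref{sec:disc} and~\ref{sec:conc} discuss the results and conclude.

\section{Network and Channel Models}
\label{sec:model}

\subsection{Network Model}

There are $n$ single-antenna users, independent and uniform in a square, and $m$ BSs with $\ell$ co-located antennas each. Users and BSs are called \emph{terminals}. Table~\ref{tab:exp} lists the exponents of \cite{source} together with a coherence exponent $\kappa$.

\begin{table}[h]
\centering
\caption{Scaling Exponents}
\label{tab:exp}
\begin{tabular}{cc|l}
Exponent & Range & Parameter\\ \hline
$\psi$ & $[0,\infty)$ & Bandwidth $W=\Theta(n^\psi)$\\
$\nu$ & $[0,1]$ & Area $\Theta(n^\nu)$\\
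$\beta$ & $[0,1]$ & Number of BSs $m=\Theta(n^\beta)$\\
$\gamma$ & $[0,1-\beta]$ & Antennas per BS $\ell=\Theta(n^\gamma)$\\
$\kappa$ & $[0,\infty)$ & Coherence length $L=\Theta(n^\kappa)$, $L\ge2$
\end{tabular}
\end{table}

We rescale lengths so that the square has area $n$, and put $n_c=n/m$. The BS positions are deterministic. Any two are $\Omega(\sqrt{n_c})$ apart, and every point is within $O(\sqrt{n_c})$ of a BS, as in a hexagonal layout. Each user belongs to its nearest BS.

\begin{definition}
In a \emph{protocol}, each terminal transmits any function of its messages, its past observations, all positions, and private and common randomness. Terminals may be full duplex, and the BSs may share everything instantly. Rates are \emph{achievable} if the error probability can be made to vanish as the duration grows, with $n$ and the positions fixed.
\end{definition}

\begin{definition}
$C_\DL$ and $C_\UL$ are the suprema of the rates, in nats per second, that all users can simultaneously receive from or send to their BSs. $C_\AH$ is the corresponding ad hoc rate, when there are no BSs and destinations are given by a uniformly random permutation of the users.
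\end{definition}

We write $f\lesssim h$ if $f\le(\log n)^{O(1)}h$. We write $f\doteq h$ if, for each $\epsilon>0$, the ratio $f/h$ lies in $[n^{-\epsilon},n^\epsilon]$ with high probability (w.h.p.). Logarithms are natural.

\emph{Dyadic squares} are obtained by repeatedly quartering the network. Those with area in $[8\log n,32\log n)$ are called \emph{tiles}. We assume the following properties, which hold w.h.p.
\begin{itemize}
\item[(G1)] Each tile holds between $1$ and $O(\log n)$ users. Hence any disc or square of area $M$ holds $\lesssim1+M$ users.
\item[(G2)] Any two terminals are at least $1/n$ apart.
\item[(G3)] No chain of distinct users has $\lceil\log n\rceil$ steps, each of length at most $1/4$.
\end{itemize}
The first two follow from Chernoff and union bounds. For the third, the expected number of such chains with $j$ steps is at most $n(\pi/16)^j$.

\subsection{Channel Model}

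There are $W$ slots per second. In slot $t$, antenna $j$ receives
\begin{equation}
y_j(t)=\sum_i d_{ij}^{-\alpha/2}h_{ij}\,x_i(t)+z_j(t),\qquad \alpha>2,
\end{equation}
where $i$ ranges over the antennas of the other terminals and $d_{ij}$ is distance. The noises are i.i.d.\ $\CN(0,1)$. The coefficients $h_{ij}=h_{ji}$ are $\CN(0,1)$ and constant over \emph{blocks} of $L$ slots. They are independent across blocks and unordered pairs, and no terminal is told their values.

Each terminal has constant physical power. After normalization, its expected energy per slot, averaged over time, is at most
\begin{equation}
s=n^{\sigma},\qquad \sigma=(1-\nu)\tfrac\alpha2-\psi .
\end{equation}
Constant factors in $s$ do not affect the results. There is no peak constraint. We write
\[
g(M)=sM^{-\alpha/2}
\]
for the SNR at distance $\sqrt M$.

\section{Upper Bounds to Capacity Scaling}
\label{sec:ub}

We first bound the rate between two arrays with i.i.d.\ fading. We then reduce any cut to a collection of such links, and finally choose the cuts.

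\subsection{Two Interacting Arrays}

A \emph{link} between parties $\cA$ and $\cB$ has a $b\times a$ matrix $H$ of i.i.d.\ $\CN(0,1)$ entries, redrawn in every block. In slot $t$ the parties send $x_t\in\mathbb C^a$ and $x'_t\in\mathbb C^b$. Then $\cB$ and $\cA$ receive, respectively,
\[
y_t=Hx_t+z_t,\qquad y'_t=H^{\mathsf T}x'_t+z'_t ,
\]
with independent standard Gaussian noises. The time averages of $\E\|x_t\|^2$ and $\E\|x'_t\|^2$ are at most $p$ and $p'$. Define
\begin{equation}
\Phi(a,b,p,p')=\min\Big\{a,\,b,\,L,\,(a+b)p,\,\sqrt{Lp(bp+ap')}\Big\}.
\end{equation}

\begin{theorem}
\label{th:link}
Let two parties be connected only by independent links, which they may use jointly and interactively. Suppose that $L$, the number of links and all link parameters are at most polynomial in $n$. Then, for every constant $C_0$, any achievable rate from $\cA$ to $\cB$ is at most
\[
O(\log n)\sum_{\rm links}\Phi(a,b,p,p')+n^{-C_0}
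\]
nats per slot.
\end{theorem}

The idea behind the last term of $\Phi$ is that array gain comes only from the posterior mean of $H$. The energy spent bounds the Frobenius norm of this mean, so few directions have large gain. Each of those carries only $O(\log n)$ nats per slot.

\begin{proof}
\emph{Step 1: reduction to one link.}
Let $\cF_t$ consist of all messages, all protocol randomness, and both parties' observations before slot $t$. It determines the inputs in slot $t$. Before that slot, we may give $\cB$ a discrete \emph{hint} $\omega_t$ for each link, computed from $\cF_t$. Let $\cB_t$ be all that $\cB$ knows before these hints.

For a given link, let $\mathsf P_t$ be the law of $y_t$ given $\cF_t$. Let $\mathsf Q_t$ be any law determined by $\cB_t$ and $\omega_t$. The likelihood of the observations factors over links, so the outputs of different links are independent given $\cF_t$. By the chain rule, the information that $\cB$ obtains about the messages of $\cA$ is at most
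\begin{equation}
\label{eq:chain}
\sum_{\rm links}\sum_t\Big[\mathrm H(\omega_t\mid\cB_t)+\E\,\KL(\mathsf P_t\|\mathsf Q_t)\Big].
\end{equation}
By Fano's inequality, it suffices to bound the time average of the bracket for one link. From now on, expectations include the average over slots or blocks.

\emph{Step 2: the posterior.}
With sums over the earlier slots of the current block, put $S=\sum xx^*$ and $S'=\sum\bar x'x'^{\mathsf T}$. Given $\cF_t$, the matrix $H$ has density proportional to
\[
\exp\Big(-\|H\|_F^2-\sum\|y-Hx\|^2-\sum\|y'-H^{\mathsf T}x'\|^2\Big).
\]
It is therefore Gaussian, and its mean $\hat H=\hat H_t$ solves
\begin{equation}
\label{eq:post}
\hat H(I+S)+S'\hat H=\sum yx^*+\sum\bar x'y'^{\mathsf T}.
\end{equation}
Let $\lambda_i$ and $\lambda'_j$ be the eigenvalues of $S$ and $S'$. In the corresponding eigenbases, the entries of $H-\hat H$ are independent with variances $1/(1+\lambda_i+\lambda'_j)$. Thus $\mathsf P_t=\CN(\hat Hx_t,I+\Sigma)$, where $\Sigma=f(S')$ and
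\[
f(u)=x_t^*\big((1+u)I+S\big)^{-1}x_t\le\|x_t\|^2 .
\]

Let $V_t$ be the span of the earlier vectors $y$ and $\bar x'$ in the block. It is known to $\cB$, has dimension at most $\min(b,2L)$, and contains the range of $S'$. Projecting \eqref{eq:post} onto $V_t^\perp$ shows that $V=V_t$ has the following property.
\begin{itemize}
\item[(P)] The columns of $\hat H$ lie in $V$. The matrix $\Sigma$ preserves $V$ and acts on $V^\perp$ as a scalar $v\le\|x_t\|^2$.
\end{itemize}

Within a block, $\hat H_t$ is a martingale. Its final value satisfies
\begin{align}
\E\|\hat H_{\rm end}\|_F^2
&=\E\sum_{i,j}\Big(1-\frac1{1+\lambda_i+\lambda'_j}\Big)\nonumber\\
&\le\E[b\tr S+a\tr S']\le L(bp+ap').
\label{eq:learn}
\end{align}

\emph{Step 3: the reference law.}
Let $\eta=n^{-C_1}$, where $C_1$ is a large constant. Suppose that $\cB$ knows subspaces $U\subset V$, with $V$ satisfying (P). Write $V\ominus U$ for $V\cap U^\perp$. For integers $0\le j\le\sqrt b/\eta$, let $\mathsf Q^j$ be the centered Gaussian law with variance
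\[
\eta^{-3}\text{ on }U,\qquad 1\text{ on }V\ominus U,\qquad 1+j/\sqrt b\text{ on }V^\perp .
\]
Let $\mathsf Q^\infty$ have density $\prod_i\pi^{-1}(1+|y_i|^2)^{-2}$. The mixture $\mathsf Q_t$ gives weight $1-2\eta$ to $\mathsf Q^0$ and $\eta$ to $\mathsf Q^\infty$, and divides the rest equally among the other laws. The divergence to a mixture is at most the divergence to any component plus the logarithm of its inverse weight.

Call a slot \emph{good} if $\|x_t\|^2\le1/\eta$ and $\|\hat H\|^2\le C_2(a+b+\log n)$. Gaussian matrices satisfy $(\E\|H\|^q)^{1/q}=O(\sqrt{a+b+q})$, and by Jensen's inequality so does $\hat H$. Take $q=\log(1/\eta)$ and a suitable constant $C_2$. Markov's inequality shows that a slot is bad with probability at most $(p+1)\eta$.

In a bad slot we use $\mathsf Q^\infty$. The entropy of $\mathsf P_t$ is at least $b\log(\pi e)$, so
\[
\KL(\mathsf P_t\|\mathsf Q_t)\le\log\tfrac1\eta+2b\,\E[\log(1+\|y_t\|^2)\mid\cF_t].
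\]
Here $\log(1+\|y_t\|^2)\le2(\|H\|+\|x_t\|+\|z_t\|)$. By the Cauchy--Schwarz inequality, bad slots contribute at most $\sqrt\eta\,n^{O(1)}$, where the exponent does not depend on $C_1$.

In a good slot we use $\mathsf Q^j$ with $j=\lfloor v\sqrt b\rfloor$, taking $v=0$ if $V^\perp=0$. By (P), the divergence is a sum of terms for $V$ and $V^\perp$.

The term for $V^\perp$ is at most $b(v-j/\sqrt b)^2\le\min(1,v\sqrt b)$. The mixture weight costs $O(\eta)$ if $v\sqrt b<1$, and $O(\log n)$ otherwise.

On $V$, let $\Gamma$ be the covariance of $\mathsf Q^j$ and put $\mu=\hat Hx_t$. The term for $V$ is
\[
\log\frac{\det\Gamma}{\det(I+\Sigma)}+\tr\big[\Gamma^{-1}(I+\Sigma+\mu\mu^*)-I\big].
\]
Use $\det(I+\Sigma)\ge1$, and let $\Pi$ be the projection onto $U^\perp$. Altogether, in a good slot,
\begin{align}
\KL(\mathsf P_t\|\mathsf Q_t)\le{}&O(\log n)\big[\dim U+\min(1,\sqrt b\|x_t\|^2)\big]\nonumber\\
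&+\dim(V\ominus U)\|x_t\|^2\nonumber\\
&+\|\Pi\hat Hx_t\|^2+O(\eta).
\label{eq:good}
\end{align}
For large $C_1$, the bad slots and the $O(\eta)$ terms contribute less than $n^{-C_0}$ over all links. We omit them below.

\emph{Step 4: the first four bounds.}
These need no hints. In \eqref{eq:good}, the choice $U=V=\mathbb C^b$ gives $O(b\log n)$. The choice $U=V=V_t$ gives $O(L\log n)$. The choice $U=0$, $V=\mathbb C^b$ gives $O((a+b)p\log n)$.

To obtain $O(a\log n)$, include all fading matrices of this link in $\cF_1$ and $\cB_1$. They are independent of the messages, so \eqref{eq:chain} still holds. Now $\hat H=H$ and $\Sigma=0$, and we take $U=V=\operatorname{range}H$.

\emph{Step 5: the last bound.}
We may assume $p>0$. Take $V=V_t$, fix a threshold $\theta>0$, and start each block with $U=0$. Before each slot, enlarge $U$ as follows. By a fixed rule, choose a $\frac12$-net of the unit sphere of $V_t\ominus U$ with at most $5^{4L}$ points. If a net point $w$ has $\|w^*\hat H_t\|^2>\theta$, add the first such $w$ to $U$ and repeat. When this stops,
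\begin{equation}
\label{eq:weak}
\|\Pi\hat H_t\|^2\le4\theta .
\end{equation}
The hint is the list of indices of the added points. Since $\cB$ knows $V_t$, it can reconstruct $U$. Give the list length $j$ the probability $(1-\eta)\eta^j$ and code the indices uniformly. The hint then costs $O(\eta)$, plus $O(L+\log n)$ for each added point.

Suppose that $w_1,\dots,w_k$ are added during a block, at the stopping times $t_1\le\dots\le t_k$. They are orthonormal, and $w_i$ is determined by $\cF_{t_i}$. By the martingale property,
\[
\E\big[\|w_i^*\hat H_{\rm end}\|^2\mid\cF_{t_i}\big]\ge\|w_i^*\hat H_{t_i}\|^2>\theta
\]
on the event $k\ge i$. Summing over $i$ and using \eqref{eq:learn} gives $\theta\,\E k\le L(bp+ap')$.

The hints and the term $\dim U$ together cost $O(\log n)\E k$ per slot. By \eqref{eq:good}, \eqref{eq:weak} and $\min(b,2L)\le\sqrt{2bL}$, the total per slot is
\[
O(\log n)\Big[\frac{L(bp+ap')}\theta+\theta p+\sqrt{bL}\,p\Big].
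\]
The choice $\theta=\sqrt{L(bp+ap')/p}$ completes the proof.
\end{proof}

\subsection{An Arbitrary Cut}

Fix a large constant $K_0=K_0(\alpha)$. To two distinct points, assign the largest equal-sized dyadic squares $Q,Q'$ that contain them and whose centers are at least $K_0d$ apart. Here $d$ is the side of the squares. Every pair in $Q\times Q'$ is then assigned to $(Q,Q')$ and has distance $\Theta(d)$. Each square has $O(1)$ partners. By (G2), pairs of terminals use $O(\log n)$ values of $d$.

Partition the terminals into $\cA$ and $\cB$, with all BSs on one side. The nonempty products $(\cA\cap Q)\times(\cB\cap Q')$ partition $\cA\times\cB$. We call them \emph{pieces}. A piece may be split further by separating users from BSs.

\begin{theorem}
\label{th:cut}
For a piece of side $d$, let $a,b$ be its numbers of antennas in $\cA,\cB$, and let $a_0,b_0$ be its numbers of terminals. For every constant $C_0$, the total rate per slot from $\cA$ to $\cB$ is
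\[
\lesssim\sum_{\rm pieces}\Phi\big(a,\,b,\,a_0g(d^2),\,b_0g(d^2)\big)+n^{-C_0}.
\]
\end{theorem}

\begin{proof}
We first write the path losses in a piece as a short sum of \emph{nonnegative} products. Let $\Delta\ge K_0d$ be the distance between the centers. Write the offsets of two points from the centers as $du$ and $du'$, with $u,u'\in[-\frac12,\frac12]^2$. Their squared distance is $\Delta^2(1+\zeta(u,u'))$. Here $\zeta$ is a quadratic polynomial whose coefficients have total absolute value at most $14/K_0$.

Choose $K_0>28$ with $(1-28/K_0)^{-\alpha/2}\le\frac32$. Truncating the binomial series after $\zeta^k$ gives
\[
(1+\zeta)^{-\alpha/2}=1+\sum_{i=1}^{O(k^4)}c_i\,f_i(u)f'_i(u')+\rho .
\]
The $f_i,f'_i$ are signed monomials, $c_i\ge0$, $\sum c_i\le\frac12$ and $|\rho|\le2^{-k}$. Now use
\[
1+ff'=2\cdot\frac{1+f}2\,\frac{1+f'}2+2\cdot\frac{1-f}2\,\frac{1-f'}2 .
\]
The constant $1-\sum c_i-2^{-k}$ is nonnegative. Hence the path loss equals
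\begin{equation}
\label{eq:nonneg}
\sum_{i=1}^{O(k^4)}\chi_i\,\phi_i(u)\phi'_i(u')+\rho',
\end{equation}
with $0\le\chi_i\le d^{-\alpha}$, $0\le\phi_i,\phi'_i\le1$ and $0\le\rho'\le2^{1-k}d^{-\alpha}$. Take $k$ to be a large multiple of $\log n$.

Variances of independent Gaussians add. The channel matrix of the piece therefore has the law of
\[
\sum_i\sqrt{\chi_i}\,\operatorname{diag}\big(\sqrt{\phi'_i}\big)\,H_i\,\operatorname{diag}\big(\sqrt{\phi_i}\big)+H_0 .
\]
The $H_i$, $i\ge1$, are independent standard Gaussian matrices, and $H_0$ has independent entries of variance $\rho'$. Provide the parties with one link for each $H_i$, and one $1\times1$ link for each entry of $H_0$.

With these links they can simulate the network. On link $i$, party $\cA$ multiplies its antenna signals by $\sqrt{\chi_i\phi_i/\delta}$, and $\cB$ multiplies the outputs by $\sqrt{\delta\phi'_i}$. The reverse direction and the $1\times1$ links are treated likewise. Adding the results at an antenna gives the correct signal from across the cut. Each link contributes independent noise of variance at most $\delta$.

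An antenna takes part in $O(\log^5n)$ main links and polynomially many $1\times1$ links. Take $1/\delta=O(\log^5n)$ on the former and $1/\delta$ polynomial on the latter, so that the total noise variance is at most $1$. Each party generates the missing noise, and the fading among its own terminals, by itself.

Apply Theorem~\ref{th:link}. On the main links, $p\lesssim a_0g(d^2)$ and $p'\lesssim b_0g(d^2)$. Multiplying both powers by a factor $c\ge1$ multiplies $\Phi$ by at most $c$. The $1\times1$ links contribute at most $2^{-k}n^{O(1)}$.
\end{proof}

\subsection{Cellular and Ad Hoc Traffic}

For two clusters of $M$ users at distance $\sqrt M$, the function $\Phi$ is of order
\begin{equation}
J(M)=\min\big\{M,\,L,\,M^2g(M),\,M^{3/2}\sqrt L\,g(M)\big\}.
\end{equation}
A boundary of length $\sqrt N$ has room for $\sqrt{N/M}$ such pairs. This suggests the \emph{relaying rate}
\begin{equation}
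\label{eq:T}
T(N)=\max_{1\le M\le N}\sqrt{N/M}\;J(M).
\end{equation}
Since $J(M)/\sqrt M$ decreases for $M\ge L$, the maximum is attained at some $M\le L$. The function $T$ is continuous and increasing. Since $J(M)/M$ is nonincreasing, so is $T(N)/N$.

The \emph{direct rates} between a BS and $N$ users at distance $\sqrt N$ are
\begin{align}
F_\DL(N)&=\min\big\{\ell,\,L,\,\ell g(N),\,\sqrt{\ell LN}\,g(N)\big\},\\
F_\UL(N)&=\min\big\{\ell,\,L,\,\ell Ng(N),\,\sqrt{\ell L}\,Ng(N)\big\}.
\end{align}
Both are nonincreasing. For $X\in\{\DL,\UL\}$ we have $T(1)\le F_X(1)$ and $T(\ell)\ge J(\ell)\ge F_X(\ell)$. So there is a unique $N_X\in[1,\ell]$ with
\begin{equation}
\label{eq:cross}
T(N_X)=F_X(N_X)=\max_{1\le N\le\ell}\min\{T(N),F_X(N)\}.
\end{equation}

\begin{theorem}
\label{th:ub}
With high probability,
\begin{gather*}
C_\AH\lesssim\frac Wn\,T(n),\qquad C_\DL\lesssim\frac W{n_c}T(N_\DL),\\
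C_\UL\lesssim\frac W{n_c}T(N_\UL)\max\big(1,\sqrt{L/\ell}\big).
\end{gather*}
If $\alpha\ge4$, the last factor can be omitted.
\end{theorem}

\begin{proof}
Since $T\ge\min(1,s)$, the term $n^{-C_0}$ of Theorem~\ref{th:cut} is negligible. It suffices to bound the sum over the pieces of each side $d$. As in \cite{OJTL}, we choose cuts that avoid very close pairs.

Let $N=N_X$ and $r=\sqrt N/\log n$. Call a user \emph{inner} if a chain of users with steps at most $1/4$, possibly with no steps, joins it to a user within distance $r$ of a BS. Call the remaining users \emph{outer}. The cut separates the BSs and inner users from the outer users.

The expected number of inner users is at most
\[
m\pi r^2\sum_{j\ge0}(\pi/16)^j=O(n/\log^2n),
\]
because $N\le\ell=O(n_c)$. Thus w.h.p.\ at least $n/2$ users are outer, and it suffices to show that the cut carries $\lesssim mT(N)$. By (G3), each inner user is within $r+\log n$ of a BS. Each outer user is farther than $r$ from all BSs and farther than $1/4$ from all inner users.

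\emph{Short pieces.}
Let $d\le cr$ for a small constant $c$. These pieces contain no BS, so $d=\Omega(1)$. Their inner users lie in annuli around the BSs with radii $r-O(d)$ and $r+\log n$. Put $M=\max(1,d^2)\le N$. There are $\lesssim m\sqrt{N/M}$ such pieces, and by (G1) each contributes $\lesssim J(M)$. Their sum is $\lesssim mT(N)$.

\emph{Long pieces.}
Let $d>cr$. Put $M=\max(N,d^2)\lesssim d^2$, $g=g(M)$ and $q=1+M/n_c$. There are $\lesssim\min(m,n/M)\lesssim m/q$ such pieces. Each has $\lesssim q$ BSs, $\lesssim qN$ inner users and $\lesssim M$ outer users. Also $q\ell\lesssim\ell+M$ and $qN\lesssim M$. We need to show that $\Phi/q\lesssim T(N)$.

In the downlink we separate the BSs from the inner users. For the BSs,
\[
\frac{\Phi(q\ell,M,qg,Mg)}q\lesssim\min\big\{\ell,L,(\ell+M)g,\sqrt{\ell LM}\,g\big\}.
\]
For the inner users,
\[
\frac{\Phi(qN,M,qNg,Mg)}q\lesssim\min\big\{N,L,NMg,N\sqrt{LM}\,g\big\}.
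\]
Since $\alpha>2$, every term on the right is nonincreasing in $M$. At $M=N\le\ell$, the first bound is $O(F_\DL(N))$ and the second is $J(N)$. Both are $O(T(N))$.

In the uplink, the inner side has $\lesssim q\ell$ antennas, and
\[
\frac{\Phi(M,q\ell,Mg,qNg)}q\lesssim\min\big\{\ell,L,(M+\ell)Mg,\sqrt{\ell L}\,Mg\big\}.
\]
The last term is nonincreasing in $M$. The minimum is therefore at most $\max(1,\sqrt{L/\ell})F_\UL(N)$. If $\alpha\ge4$, the third term is also nonincreasing, and the minimum is $O(F_\UL(N))$.

\emph{Ad hoc traffic.}
Let $\cA$ consist of the users joined to a user in the left half by a chain with steps at most $1/4$. By (G3), $\cA$ extends at most $\log n$ beyond the bisector, so w.h.p.\ $\Omega(n)$ flows leave it. All pieces have $d=\Omega(1)$ and lie within $O(d+\log n)$ of the bisector. With $M=\max(1,d^2)$, there are $\lesssim\sqrt{n/M}$ pieces of side $d$. Each contributes $\lesssim J(M)$, for a total $\lesssim T(n)$.
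\end{proof}

\section{Protocol Models}
\label{sec:prot}

All our protocols are half duplex and use no BS cooperation.

\subsection{Pilot-Based Sessions}

A \emph{session} joins an array of $b$ antennas to $K\le\min(b,L/2)$ users. A family of disjoint sessions with the same $b$ and $K$ is \emph{compatible with gain $\chi$} if the following hold.
\begin{itemize}
\item Within a session, all path gains $d_{ij}^{-\alpha}$ between users and antennas are $\Theta(\chi)$.
\item The gains between the antennas of session $c$ and the users of session $c'$ are at most $\chi w_{cc'}$, for a matrix $(w_{cc'})$ with bounded row and column sums.
\end{itemize}
In each block the users send pilots, which are reused in every session. The array then applies matched filtering or conjugate beamforming.

\begin{lemma}
\label{lem:pilot}
Compatible sessions can run simultaneously at $\Omega(1)$ nats per slot per user, in either of two modes.
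\begin{itemize}
\item[(a)] From the users to the array, with power $1/\big(\chi\sqrt{b\min(b,L)}\big)$ per user. The decoder needs only $O(\log n)$ bits of each received sample.
\item[(b)] From the array to the users, for any $e\in[K/b,1]$. Each user spends pilot energy $e/\chi$ per block, and the array uses total power $O(K/(\chi be))$.
\end{itemize}
\end{lemma}
\begin{proof}
Appendix~\ref{app:pilot}.
\end{proof}

\subsection{Multi-Hop (MH)}

Let $\cG$ be the graph that joins users in equal or touching tiles, including tiles that share only a corner. An edge of length $d$ has weight $\min(1,sd^{-\alpha})$. MH routes packets along $\cG$, using sessions with $K=b=1$.

All edges can simultaneously carry their weights divided by a polylogarithm. To see this, sort them into $O(\log n)$ classes of comparable length. By (G1), each class splits into $\lesssim1$ families whose edges are at least four tiles apart. These families are compatible because $\alpha>2$. Run each for a fraction $\min(1,sd^{-\alpha})/(\log n)^{O(1)}$ of the blocks at power $O(d^\alpha)$, which meets the power constraint.

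\subsection{Cluster Multi-Hop (CMH)}

One user in each tile is its \emph{representative} and exchanges data with the other users of the tile by MH. The representatives form a grid, which is divided into clusters of at most $L$ members. Data hop from cluster to cluster.

Each hop uses hierarchical cooperation. A source distributes its data over a group of neighbors. That group transmits to a second group by Lemma~\ref{lem:pilot}(a). The second group forwards its quantized pilot and data samples to the destination. The first and third phases are carried out recursively.

\subsection{Infrastructure Cluster Multi-Hop (ICMH)}

Each BS communicates directly with $N$ representatives at distance about $\sqrt N$, who take turns in its sessions. The uplink uses Lemma~\ref{lem:pilot}(a) and the downlink uses Lemma~\ref{lem:pilot}(b). CMH moves data between these representatives and the whole cell, through squares of successively doubled side.

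\section{Capacity Scaling and Rates of the Protocols}
\label{sec:cap}

\subsection{Cluster Multi-Hop Achieves the Capacity Scaling}

\begin{theorem}
\label{th:ach}
For every $\epsilon>0$, w.h.p., CMH achieves the ad hoc rate $n^{-\epsilon}WT(n)/n$. For $X\in\{\DL,\UL\}$, ICMH achieves the rate $n^{-\epsilon}WT(N_X)/n_c$.
\end{theorem}
\begin{proof}
Appendix~\ref{app:ach}.
\end{proof}

Theorems~\ref{th:ub} and~\ref{th:ach}, with \eqref{eq:cross}, give the capacity exponents.

\begin{theorem}
\label{th:cap}
For every $\alpha>2$ and all exponents in Table~\ref{tab:exp},
\begin{align}
C_\AH&\doteq\frac W{\sqrt n}\max_{1\le M\le\min(n,L)}\min\big\{\sqrt M,\;sM^{\frac{3-\alpha}2}\big\},\label{eq:ah}\\
C_\DL&\doteq\frac{Wm}n\max_{1\le N\le\ell}\min\{T(N),F_\DL(N)\}.
\end{align}
If $\kappa\le\gamma$ or $\alpha\ge4$, then also
\begin{equation}
C_\UL\doteq\frac{Wm}n\max_{1\le N\le\ell}\min\{T(N),F_\UL(N)\}.
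\end{equation}
The cellular statements hold both with and without BS cooperation.
\end{theorem}

\begin{corollary}
\label{cor:wide}
Let $\psi\ge(1-\nu)\alpha/2$, and let $\alpha\ge3$ or $\kappa=0$. In the cellular cases covered by Theorem~\ref{th:cap},
\[
C_X\doteq n^{\beta-1+\min\left(\psi+\kappa,\;(1-\nu)\frac\alpha2+G_X\right)},
\]
where
\[
G_\DL=\min\Big(\frac\gamma{\alpha+1},\frac{\gamma+\kappa}{2\alpha}\Big),\qquad
G_\UL=\frac{\gamma+\min(\gamma,\kappa)}{2(\alpha-1)} .
\]
\end{corollary}
\begin{proof}
Here $s\le1$ and $T(N)=\Theta(s\sqrt N)$. This meets the minimum of the last two terms of $F_X$ at $\sqrt N=\Theta(n^{G_X})$. Since $2G_X\le\gamma$, the maximum in \eqref{eq:cross} is of order $\min(L,sn^{G_X})$.
\end{proof}

\begin{remark}
If $\kappa<G_X$, capacity grows with bandwidth until $\psi=(1-\nu)\alpha/2+G_X-\kappa$. This exceeds the threshold $(1-\nu)\alpha/2$ of \cite{source}.
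\end{remark}

\begin{remark}
For large $\kappa$, the downlink antenna exponent above is $\gamma/(\alpha+1)$, whereas \cite[Theorem~3]{source} has $\gamma$. The multi-hop analysis there places $\ell$ users at nearest-neighbor distance from a BS. With co-located antennas, the $\ell$ nearest users extend to distance about $\sqrt\ell$. Equation \eqref{eq:cross} accounts for this.
\end{remark}

\subsection{Multi-Hop Is Within $\sqrt L$ of Optimal for All Traffic}

\begin{theorem}
\label{th:mh}
Consider the network without BSs, for any $\alpha>2$ and any $\psi,\nu,\kappa$. There is a constant $C$ for which the following holds w.h.p. If a matrix $(R_{ij})$ of unicast rates is achievable by any protocol, then MH achieves the rates
\[
\frac{R_{ij}}{\sqrt L\,(\log n)^{C}} .
\]
\end{theorem}
\begin{proof}
Appendix~\ref{app:mh}.
\end{proof}

\begin{remark}
The power of $L$ cannot be reduced. If $L\le n$ and $s\ge L^{\alpha/2-1}$, then \eqref{eq:ah} gives total throughput $\doteq W\sqrt{nL}$. The bisection of $\cG$ limits MH to $\lesssim W\sqrt n$.
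\end{remark}

\section{Discussion and Observations}
\label{sec:disc}

\subsection{Coherence length limits the useful cluster size}

By \eqref{eq:ah}, an ad hoc network without CSI behaves like a multi-hop network of clusters with at most $L$ users, within which CSI is free. This is true even when power is the scarce resource. For $2<\alpha<3$ and $s\le1$, the total throughput is $\doteq Ws\sqrt n\min(n,L)^{(3-\alpha)/2}$. The gain of long-range MIMO found in \cite{OLT,OJTL} therefore requires $L$ to grow polynomially with $n$.

\subsection{Operating regimes of a cell}

When $\sigma\ge\gamma\alpha/2$, we have $g(N)\ge1$ for all $N\le\ell$. A cell then carries $\doteq W\min(\ell,L)$ in the downlink, so antennas beyond $L$ add nothing to the exponent.

At larger bandwidths those antennas become useful as a source of power gain. The downlink gain is $\min(\ell,\sqrt{\ell LN})$. Its second term is a pilot-limited regime, in which the rate depends on the geometric mean of the BS power and the total pilot power of the $N$ directly served users.

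\subsection{What the results do not cover}

In the uplink with $\alpha<4$ and $\kappa>\gamma$, distant users might beamform jointly toward a BS. Our cut does not charge them for sharing their data, and we do not determine the exponent in this case. The results also assume rich scattering and unlimited delay. In a sparse millimeter wave channel there are fewer coefficients to learn, and Theorem~\ref{th:link} need not hold.

\section{Conclusions}
\label{sec:conc}

The array gain across a cut of a Rayleigh fading network is limited by the energy that the two sides spend within a coherence block. This limit holds under feedback, reciprocity and peaky signaling. It gives the downlink and ad hoc capacity exponents without CSI in all operating regimes, and the uplink exponent when coherence is short or $\alpha\ge4$. It also shows that, for traffic among users, the advantage of any architecture over multi-hop is at most $\sqrt L$ up to logarithmic factors.

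\appendices

\section{Proof of Lemma~\ref{lem:pilot}}
\label{app:pilot}

Rescale the powers so that $\chi=1$. Let $\tilde h_{j,ck}$ be the channel, including path loss, between antenna $j$ and user $k$ of session $c$. Let $\chi_{j,ck}$ be its variance. In the first $\lfloor L/2\rfloor$ slots, user $k$ of every session sends the $k$th of $K$ orthogonal pilots, with energy $e$. Antenna $j$ obtains
\[
q_{jk}=\sqrt e\sum_{c}\tilde h_{j,ck}+\CN(0,1),\qquad\E|q_{jk}|^2=O(1+e).
\]

The data symbols $\xi_{ck}=\pm1$ are scrambled by common random signs, so they are independent and uniform. Each data slot, taken across blocks, then forms a memoryless channel. For a symbol $\xi$ and any statistic $r$, the Pinsker and Cauchy--Schwarz inequalities give
\begin{equation}
\label{eq:corr}
I(\xi;r)\ge\tfrac12\E\big[\E(\xi\mid r)^2\big]\ge\frac{(\E\,\xi\operatorname{Re}r)^2}{2\E|r|^2}.
\end{equation}
We also use $\operatorname{Var}(\bar qy)=\E|q|^2\,\E|y|^2$ for jointly circular Gaussian $q,y$.

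(a) Let each user have power $u=1/\sqrt{b\min(b,L)}$, so that $e=u\lfloor L/2\rfloor$. To detect $\xi_{ck}$, use $r=\sum_j\bar q_{jk}y_j$, summed over the antennas of session $c$. Given all symbols, the summands are independent. They have means $\sqrt{eu}\sum_{c'}\chi_{j,c'k}\xi_{c'k}$ and variances $O((1+e)(1+Ku))$. Hence
\begin{gather*}
\E\,\xi_{ck}r=\Theta(b\sqrt{eu}),\\
\E|r|^2=O\big(b^2eu+b(1+e)(1+Ku)\big).
\end{gather*}
We have $Ku\le1$, $bu\ge1$ and $beu=\Omega(1)$, so \eqref{eq:corr} is $\Omega(1)$. The samples are conditionally Gaussian with polynomially bounded variances. Clipping them at $n^C$ and rounding to precision $n^{-C}$, for a large constant $C$, changes $r$ by $o(1)$ in mean square.

(b) Antenna $j$ of session $c$ sends $(b\sqrt e)^{-1}\sum_k\bar q_{jk}\xi_{ck}$. Since $e\le1$, the total power is $O(K/(be))$. Let $r$ be the signal received by user $k$ of session $c$. Given all symbols, the contributions of different antennas to $r$ are independent. Antenna $j$ of session $c'$ contributes mean $\chi_{j,ck}\xi_{c'k}/b$ and variance $O(\chi_{j,ck}K/(b^2e))$. Therefore $\E\,\xi_{ck}r=\Theta(1)$ and $\E|r|^2=O(1+K/(be))=O(1)$. Again \eqref{eq:corr} is $\Omega(1)$.\hfill$\square$

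\section{Proof of Theorem~\ref{th:ach}}
\label{app:ach}

A \emph{task} is a finite list of data transfers. Its \emph{cost} is the infimum of the numbers $c$ such that, as $j\to\infty$, $j$ repetitions can be completed reliably in $cj$ slots with energy at most $cjs$ per terminal. Costs are subadditive, and a task of cost $c$ can be repeated at any rate below $1/c$. It suffices to prove the theorem with a loss of $n^{O(\epsilon)}$.

\subsection{Transport among representatives}

Measure distances between representatives in tiles, using the maximum norm. A task has \emph{range} $D$ if no transfer goes farther than $D$. It has \emph{load} $1$ if each representative sends and receives at most one nat. Let $\varphi(D)$ be the supremum of the costs of such tasks. Below, $d\le D$ are powers of two, at most the side of the grid. We prove
\begin{equation}
\label{eq:transport}
\varphi(D)\lesssim n^{4\epsilon}D^2/T(D^2).
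\end{equation}

First, MH gives
\begin{equation}
\label{eq:base}
\varphi(1)\lesssim\max(1,1/s)=1/T(1).
\end{equation}

Second,
\begin{equation}
\label{eq:hop}
\varphi(D)=O(D/d)\,\varphi(d).
\end{equation}
To see this, split each transfer equally among the $D^2$ representatives in the dyadic square of side $D$ around its source. Each ordered pair at distance at most $2D$ then has to carry at most $2/D^2$ nats. Route each pair through $O(D/d)$ hops of length at most $d$. Keep the stops inside the bounding rectangle of the pair, at offsets that depend only on its displacement. For each of the $O(D^2)$ displacements, a representative is a stop on $O(D/d)$ routes. The resulting load is $O(D/d)$.

Third, if $D=\Lambda d$ with $\Lambda\ge2$ and $D^2\le L$, then
\begin{equation}
\label{eq:rec}
\varphi(D)\lesssim\varphi(d)+\Lambda^4\max(1,D^{\alpha-2}/s).
\end{equation}
Divide the grid into $d\times d$ clusters. Transfers between equal or touching clusters cost $O(\varphi(d))$ by \eqref{eq:hop}. The other transfers use three phases.
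\begin{enumerate}
\item Each source splits each transfer equally over its own cluster. This has range $d$ and load $1$.

\item Each source cluster transmits to each destination cluster by Lemma~\ref{lem:pilot}(a), with $K=b=d^2\le L/2$. A member has at most one nat to send, so a session takes $O(1)$ slots. Run two sessions together when they have the same cluster offset and their source clusters have coordinates congruent modulo $10\Lambda$. This gives $O(\Lambda^4)$ compatible families, with gains $\chi\gtrsim D^{-\alpha}$. A member transmits in $O(\Lambda^2)$ sessions at power $1/(\chi d^2)\lesssim\Lambda^2D^{\alpha-2}$.

\item Data for different destinations are encoded in different blocks. The members of the receiving cluster forward their quantized samples of each block to its destination, which decodes. Each nat produces $O(1)$ samples, spread equally over the cluster. This phase has range $d$ and load $O(\log n)$.
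\end{enumerate}
Sessions are padded with dummy blocks, whose samples are discarded. Adding the costs proves \eqref{eq:rec}.

Take $\Lambda=\Theta(n^\epsilon)$. Apply \eqref{eq:rec} at most $1/\epsilon$ times, until the range is below $\Lambda$, and then use \eqref{eq:hop} and \eqref{eq:base}. For $d^2\le L$ this gives
\[
\varphi(d)\lesssim n^{4\epsilon}\max(1,d^{\alpha-2}/s)=n^{4\epsilon}d^2/J(d^2).
\]
Apply \eqref{eq:hop} once more, with $d^2$ the largest power of four not exceeding a maximizer $M\le L$ in \eqref{eq:T}. This proves \eqref{eq:transport}.

For ad hoc traffic, let each user send one nat. The exchanges with representatives cost $\lesssim1/T(1)\le n/T(n)$. The remaining task has load $O(\log n)$, and its range satisfies $D^2=\Theta(n/\log n)$. By \eqref{eq:transport} it costs $\lesssim n^{4\epsilon}n/T(n)$, as required.

\subsection{The hop at the base station}

Suppose that $N_X\ge n^{2\epsilon}$. Choose a power of two $D_0$ such that $N=D_0^2=\Theta(n^{-\epsilon}N_X)$. Then
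\[
F_X(N)\ge T(N)\ge(N/N_X)\,T(N_X).
\]
Give each BS a dyadic square of $N$ tiles, two squares away from the one that contains it. The physical side of this square is $o(\sqrt{n_c})$. So the sessions between the BSs and the representatives in their squares are compatible, with $s\chi\gtrsim g:=g(N)$.

Put $R=T(N)/2$ and $K=\max(1,\lfloor R\rfloor)$. Then $K\le\min(N,\ell,L/2)$. The $N$ representatives take turns equally as the $K$ users. Transferring one nat per cell takes $O(1/K)=O(1/R)$ slots. It remains to check that the energy of each terminal, divided by $s$, is $\lesssim1/R$.

In the uplink, Lemma~\ref{lem:pilot}(a) gives for each representative
\[
\lesssim\frac1{Ng\sqrt{\ell\min(\ell,L)}}\le\frac1{F_\UL(N)}\le\frac1R .
\]

In the downlink, use Lemma~\ref{lem:pilot}(b) with
\[
e=\max\big(K/\ell,\;R/(g\ell)\big)\le1 .
\]
The BS spends $\lesssim1/(g\ell e)\le1/R$. The transfer takes $O(1/(KL))$ blocks, each with $K$ pilots, so a representative spends $\lesssim e/(LNg)$. We need $Re\le LNg$. If $e=R/(g\ell)$, this follows from $R\le\sqrt{\ell LN}\,g$. Otherwise $R<gK$, and $Re\le R<gL$.

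Suppose instead that $N_X<n^{2\epsilon}$. Then $T(1)\ge n^{-2\epsilon}T(N_X)$, and we take $N=D_0=1$. Each BS uses one antenna and joins $\cG$ as an ordinary vertex; a tile holds $\lesssim1$ BSs. It exchanges one nat with the representative of its tile at cost $\lesssim1/T(1)$.

\subsection{The rest of the cell}

Let each user receive $1/n_c$ nats, so that each cell carries $\lesssim1$ nats. Let $D_1$ be the least power of two for which $D_1$ tiles span a length of at least $\sqrt{n_c}$. After the BS hop, spread the data of each cell uniformly over the dyadic squares of sides $D_0,2D_0,\dots,D_1$ that contain its BS, one after another. Then send the data to the representatives of their destinations.

Each of these squares contains $\lesssim1$ BSs. The step at side $D$ therefore has range $O(D)$ and load $\lesssim1/D^2$, and the final step satisfies the same bounds with $D=D_1$. By \eqref{eq:hop} and \eqref{eq:transport}, each of the $O(\log n)$ steps costs $\lesssim n^{4\epsilon}/T(N)$. Delivery within tiles costs $\lesssim1/(n_cT(1))\lesssim1/T(N)$.

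The total cost is at most $n^{O(\epsilon)}/T(N_X)$. The uplink performs the reversed transfers in reverse order, with the same ranges and loads.\hfill$\square$

\section{Proof of Theorem~\ref{th:mh}}
\label{app:mh}

Fix a partition $(\cA,\cB)$ of the users, and let $w(\cA,\cB)$ be the total weight of the edges of $\cG$ that cross it. We show that any protocol carries
\begin{equation}
\label{eq:compare}
\lesssim\sqrt L\;w(\cA,\cB)
\end{equation}
nats per slot across this cut. Since $\cG$ is connected and all weights are $\gtrsim\min(1,s)$, the term $n^{-C_0}$ in Theorem~\ref{th:cut} can be ignored.

A piece of side $d<1$ has $a,b\lesssim1$ and contributes $\lesssim\min(1,sd^{-\alpha})$. Any pair in this piece is a crossing edge with weight of that order. Different pieces give different edges, so these pieces contribute $\lesssim w(\cA,\cB)$.

Now let $d\ge1$, and put $k=\min(a,b)$. We have $\min(a,b,L)\le\sqrt{Lk}$. By (G1), $\max(a,b)\lesssim d^2$, so the last term of $\Phi$ is
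\[
\sqrt{2L}\,sd^{-\alpha}a\sqrt b\le\sqrt{2Lk}\,sd^{-\alpha}\max(a,b)\lesssim s\sqrt{Lk}.
\]
Hence the piece contributes $\lesssim\sqrt L\min(1,s)\sqrt k$.

Enclose the piece in a square of tiles with side $O(d+\sqrt{\log n})$. We claim that this square contains $\gtrsim\sqrt k$ crossing edges. Call its rows and columns \emph{lines}. The graph $\cG$ is connected on each line, so a line with users from both sides contains a crossing edge. Parallel lines give distinct edges.

The users of $\cA$ in the piece occupy $\gtrsim k$ tiles, and therefore meet $\gtrsim\sqrt k$ parallel lines. If all these lines also meet $\cB$, the claim follows. The same holds with the two sides exchanged. Otherwise one line lies entirely in $\cA$ and another entirely in $\cB$. They are parallel because no tile is empty. Every perpendicular line then meets both sides, which proves the claim.

Each edge lies in $\lesssim1$ enclosing squares for each $d$. Summing over the pieces proves \eqref{eq:compare}, in both directions. Only (G1) and (G2) were used, so the bound holds for all cuts simultaneously.

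Finally we use the approximate max-flow min-cut theorem \cite{LLR}. It concerns an undirected capacitated graph on $n$ vertices in which the demand separated by every cut is at most the capacity of that cut. It states that a fraction $\Omega(1/\log n)$ of all demands can then be routed simultaneously. By \eqref{eq:compare}, any achievable rate matrix per slot, divided by $\sqrt L(\log n)^{O(1)}$, is routable in $\cG$. MH realizes the edge weights of $\cG$ up to a further polylogarithmic factor.\hfill$\square$

\end{document}
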